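\documentclass[journal,letterpaper,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Av}{\mathbf{A}}
\newcommand{\Mv}{\mathbf{M}}
\newcommand{\Xv}{\mathbf{X}}
\newcommand{\Yv}{\mathbf{Y}}
\newcommand{\Zv}{\mathbf{Z}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\wv}{\mathbf{w}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A Short Proof of the Support Recovery Threshold for Sparse Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the problem of identifying the support of a sparse signal from $n$ noisy linear measurements. For a fixed number of nonzero entries, Jin, Kim, and Rao determined the exact asymptotic number of measurements that this task requires. We prove both halves of their result, in its original generality, by short geometric arguments. Sufficiency rests on one integral, which shows that adjoining a random column multiplies a negative power of the least squares residual by at most $2n$ on average. Necessity rests on the ratio of the volumes of two balls. Markov's inequality and the weak law of large numbers do the rest. No quantization, exponential tail estimate, or information measure is needed. The same integral also gives their sufficient condition for a growing number of nonzero entries.
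\end{abstract}

\section{Introduction}
Suppose that a signal $\Xv\in\R^m$ with $k$ nonzero entries is observed through $\Yv=A\Xv+\Zv$, where $A$ is an $n\times m$ matrix and $\Zv$ is Gaussian noise. Support recovery asks for the positions of the nonzero entries when their values $\wv$ are also unknown. It models, for instance, the selection of variables in regression and the detection of active users in a network.

Wainwright \cite{Wain}, Fletcher, Rangan, and Goyal \cite{FRG}, Ak\c{c}akaya and Tarokh \cite{AT}, and Rahnama Rad \cite{Rad} studied how $n$ must scale with $m$ and $k$. For fixed $k$, Jin, Kim, and Rao \cite[Theorems 1 and 2]{JKR} found the exact threshold $n=(\log m)/c(\wv)$, where $c(\wv)$ is the equal-rate capacity of a Gaussian multiple access channel (MAC) with gains $\wv$. Jin and Rao \cite{JR} carried the method over to multiple measurement vectors. Scarlett and Cevher \cite{SC} rederived the threshold for random matrices within a general framework of information densities. Closest to our sufficiency proof is the work of Kowshik and Polyanskiy \cite[Theorem III.1]{KP}. Building on \cite{YDKP}, they showed that spherical codebooks with least squares decoding achieve the $\epsilon$-capacity region of the quasi-static fading MAC. The same decoder is analyzed for a common codebook in \cite{KAFP} and for approximate support recovery in \cite{RG}.

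This paper gives a simpler proof of the threshold of \cite{JKR}. Nothing in the statement is weakened. The recovery rule does not know $\wv$, and the converse covers every deterministic matrix of bounded average power. Each direction takes about half a page and quotes no coding theorem or result on sparse recovery.

Section \ref{sec:model} fixes the model. Section \ref{sec:idea} explains the idea and separates what is borrowed from what is different. The theorems are stated in Section \ref{sec:main} and extended in Section \ref{sec:ext}. Appendices \ref{app:1} and \ref{app:2} contain the whole proof of the threshold, and Appendix \ref{app:3} treats growing $k$.

We write $[k]=\{1,\dots,k\}$, $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, and $\dist(\yv,L)$ for the distance from a point to a subspace. Logarithms are natural.

\section{Problem Formulation}
\label{sec:model}
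Fix $\wv\in\R^k$ with no zero entry, and sample $S_1,\dots,S_k$ uniformly from $[m]$ without replacement. The signal equals $w_j$ at position $S_j$ and vanishes elsewhere. If $A$ has columns $\av_1,\dots,\av_m\in\R^n$, the measurement is
\begin{equation}
\Yv=\sum_{j=1}^k w_j\av_{S_j}+\Zv,
\label{model}
\end{equation}
where $\Zv\sim\mathcal N(0,\sigma_z^2I_n)$ is independent of the positions. The matrix must obey the power constraint
\begin{equation}
\|A\|_F^2\le nm\sigma_a^2.
\label{power}
\end{equation}
A support recovery map is a measurable function $d:\R^n\to2^{[m]}$. Its error probability is
\[
\overline P_e(\wv,A)\triangleq\P\{d(\Yv)\ne\{S_1,\dots,S_k\}\}.
\]
The threshold is expressed through
\begin{equation}
v_\Tc\triangleq1+\frac{\sigma_a^2}{\sigma_z^2}\sum_{j\in\Tc}w_j^2,
\qquad
c(\wv)\triangleq\min_{\emptyset\ne\Tc\subseteq[k]}\frac{\log v_\Tc}{2|\Tc|}.
\label{defc}
\end{equation}
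Replacing $(A,\wv,\Zv,\Yv)$ by $(A/\sigma_a,\ \sigma_a\wv/\sigma_z,\ \Zv/\sigma_z,\ \Yv/\sigma_z)$ preserves (\ref{model}) and $v_\Tc$. In all arguments we therefore take $\sigma_a=\sigma_z=1$.

\section{A Geometric Perspective on Support Recovery}
\label{sec:idea}

\subsection{Brief Review of Existing Proofs}
The decoder of \cite{JKR} estimates $\|\wv\|$, covers a sphere of that radius by a finite net, and tests each support against each net point. Its analysis requires a family of typicality events and a noncentral $\chi^2$ Chernoff bound, optimized over two parameters. The converse combines Fano's inequality with a row-by-row entropy bound and a covariance computation for sampling without replacement.

The approach of \cite{SC} proves general threshold bounds and then applies concentration inequalities to information densities. Its decoder knows the distribution of the values, and its converse concerns i.i.d.\ random matrices.

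The most direct earlier route to sufficiency that we know is to adapt the analysis of least squares decoding in \cite{KP,KAFP} from complex fading channels to (\ref{model}). That analysis treats the incorrect codewords together as a random subspace. It exchanges the roles of the fixed vector and the random subspace to obtain a beta law, and then bounds the beta distribution function.

\subsection{Connecting the Threshold to a Ratio of Radii}
The following informal picture guides both proofs. Suppose that only the positions $S_j$, $j\in\Tc$, remain to be found. There are about $m^{|\Tc|}$ candidates. The unexplained part of $\Yv$ has length about $\sqrt{nv_\Tc}$, and the true candidate reduces this length to about $\sqrt n$. The condition $\log m<nc(\wv)$ says exactly that
\[
m^{|\Tc|}<\left(\frac{\sqrt{nv_\Tc}}{\sqrt n}\right)^{n}\qquad\text{for all nonempty }\Tc\subseteq[k].
\]
For necessity, we read the right side as a ratio of volumes. For sufficiency, it suggests scoring a support by its residual raised to a power close to $-n$. The true columns then multiply the score by about $v_\Tc^{n/2}$, whereas an unrelated column multiplies it by at most $2n$ on average.

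\subsection{Key Differences}
\begin{enumerate}
\item \textbf{One column at a time}: A random column multiplies the residual by the sine of a random angle, and the density of that angle is itself a power of the sine. In a negative moment the two powers cancel. Such moment bounds multiply over successive columns, so we never need the law of a projection onto a random subspace or an estimate of its tail.
\item \textbf{Volume in place of entropy}: We sample the positions with replacement, so that variances add. We then bound the noise density at $\zv$ by the reciprocal of the volume of the ball of radius $\|\zv\|$. All normalizing constants cancel, and no integral has to be evaluated.
\end{enumerate}

The ingredients have a history. The least squares rule is that of \cite{Wain}. Pairing it with spherical codewords, and conditioning on the true columns and the noise, follows \cite{KP}. The angle density is classical and underlies Shannon's bounds in \cite{Sh59}. Bounding an error event by a power of a ratio of scores is familiar from Gallager \cite{Gal}. The extreme singular values of the matrix formed by the true columns and the noise appear in the treatment of growing $k$ in \cite{JKR}. Our converse is a form of Shannon's sphere packing argument \cite{Sh49}, truncated in the manner of Verd\'u and Han \cite{VH}; see \cite{HY} for a recent converse of the latter type for the Gaussian MAC. A different reduction to independent senders, by partitioning the columns, is used in \cite{TBH}. Our contribution is the short proof that results from the two steps listed above.

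\section{Main Results and Their Implications}
\label{sec:main}

\subsection{Fixed Number of Nonzero Entries}
For $\Uc\subseteq[m]$, define the residual $r(\Uc)\triangleq\dist(\Yv,\operatorname{span}\{\av_s:s\in\Uc\})$. The least squares rule is
\begin{equation}
d(\Yv)=\operatorname*{arg\,min}_{|\Uc|=k}\,r(\Uc),
\label{rule}
\end{equation}
with ties broken lexicographically. It uses none of $\wv$, $\sigma_a$, and $\sigma_z$.

Let $k$ and $\wv$ be fixed, and let $n=n_m$ depend on $m$. The next two statements are Theorems 1 and 2 of \cite{JKR}, with the recovery map in the first made explicit. They are proved in Appendices \ref{app:1} and \ref{app:2}.

\begin{theorem}
\label{th:1}
Assume that $\limsup_{m\to\infty}(\log m)/n_m<c(\wv)$. Then there are matrices $A^{(m)}\in\R^{n_m\times m}$ obeying (\ref{power}) for which the rule (\ref{rule}) achieves $\overline P_e(\wv,A^{(m)})\to0$.
\end{theorem}

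\begin{theorem}
\label{th:2}
Assume that some matrices $A^{(m)}\in\R^{n_m\times m}$ obeying (\ref{power}) and some support recovery maps, which may depend on $\wv$, achieve $\overline P_e(\wv,A^{(m)})\to0$. Then $\limsup_{m\to\infty}(\log m)/n_m\le c(\wv)$.
\end{theorem}

\subsection{Further Observations}
Under (\ref{power}), the error probability need not tend to one above the threshold. Indeed, put all the power into a fraction $\alpha<1$ of the columns and apply Theorem \ref{th:1} to those columns. Recovery then succeeds with probability at least $\alpha^k-o(1)$ at every rate below $c(\wv/\sqrt\alpha)$, which exceeds $c(\wv)$. Accordingly, the proof of Theorem \ref{th:2} seeks no concentration of the signal energy and controls it by Markov's inequality alone.

\section{Extensions}
\label{sec:ext}
The central bound of Appendix \ref{app:1}, inequality (\ref{key}), is nonasymptotic. Its derivation applies to any $k\le n-2$, any i.i.d.\ rotation invariant nonzero columns, and any independent noise. (The bound is read as trivial when the matrix $B$ there is rank deficient.) This gives three further results of \cite{JKR}.

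\subsection{Non-Gaussian Noise}
The last step of Appendix \ref{app:1} uses only $\E\|\Zv\|^2=n$ and $\|\Zv\|^2/n\to1$ in probability. Hence Theorem \ref{th:1} holds for all i.i.d.\ noise of mean zero and variance $\sigma_z^2$.

\subsection{Random Signal Activities}
Appendix \ref{app:1} shows that the error probability averaged over $A$ vanishes whenever $c(\wv)>\rho\triangleq\limsup_m(\log m)/n_m$. The same holds for i.i.d.\ $\mathcal N(0,\sigma_a^2)$ entries, since $B^\intercal B/n\to I$ in that case too. Neither the ensemble nor the rule depends on $\wv$. For an independent random vector $\mathbf W$ of nonzero values, dominated convergence therefore bounds the limit superior of the error probability by $\P\{c(\mathbf W)\le\rho\}$. This is \cite[Theorem 5]{JKR}, without the assumption that $\mathbf W$ is bounded.

\subsection{Growing Number of Nonzero Entries}
The following is \cite[Theorem 3]{JKR}, without the upper bound on the values assumed there. It is proved in Appendix \ref{app:3}.

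\begin{theorem}
\label{th:3}
Let all entries of $\wv^{(m)}\in\R^{k_m}$ have magnitude at least $w_{\min}>0$, and let $A^{(m)}$ have i.i.d.\ $\mathcal N(0,\sigma_a^2)$ entries. The error probability of (\ref{rule}), averaged over $A^{(m)}$, tends to zero provided that
\begin{equation}
\limsup_{m\to\infty}\ \max_{j\in[k_m]}\ \frac{6k_m\log k_m+2j\log m}{n_m\log(1+jw_{\min}^2\sigma_a^2/\sigma_z^2)}<1.
\label{grow}
\end{equation}
\end{theorem}

\section{Concluding Remarks}
Both sides of the threshold come from comparing $m^{|\Tc|}$ candidates with the $n$th power of a ratio of two lengths. In the sufficiency proof, the unknown values and the shared codebook need no separate treatment. We have not revisited the necessary condition of \cite{JKR} for growing $k$. As in that paper, the decoder is an exhaustive search, and we make no claim about efficient algorithms.

\appendices
\section{Proof of Theorem 1}
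\label{app:1}
Draw the columns $\Av_1,\dots,\Av_m$ independently and uniformly from the sphere of radius $\sqrt n$. Every realization obeys (\ref{power}), so it suffices to show that the error probability averaged over $A$ tends to zero. The hypothesis forces $n\to\infty$, and we may assume that
\[
N\triangleq n-k-1\ge1.
\]
We use one lemma, which is proved at the end of this appendix.

\begin{lemma}
\label{lem}
Let $L\subset\R^n$ be a subspace of dimension less than $k$, let $\yv\notin L$, and let $\Av$ be a random vector in $\R^n$ with uniformly distributed direction. Then
\[
\E\big[\dist(\yv,L+\R\Av)^{-N}\big]\le2n\,\dist(\yv,L)^{-N}.
\]
\end{lemma}
\medskip

By symmetry, take $S_j=j$ for $j\in[k]$. An error implies the event $\Ec$ that $r(\Uc)\le r([k])$ for some $k$-set $\Uc\ne[k]$. We condition on the $n\times(k+1)$ matrix
\[
B\triangleq[\Av_1,\dots,\Av_k,\Zv],
\]
which determines $\Yv$. Almost surely $B$ has full column rank, and then $r([k])>0$. Let $s_{\max}$ and $s_{\min}$ be its extreme singular values, and put $\kappa\triangleq s_{\max}/s_{\min}$.

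\emph{1) Incorrect columns.} A $k$-set $\Uc\ne[k]$ misses a nonempty set $\Tc=[k]\setminus\Uc$. It arises from $[k]\setminus\Tc$ by adjoining $|\Tc|$ columns that are independent of $B$ and of each other. Applying Lemma \ref{lem} to each of them, conditionally on $B$ and the preceding ones, gives
\[
\E\big[r(\Uc)^{-N}\mid B\big]\le(2n)^{|\Tc|}\,r([k]\setminus\Tc)^{-N}.
\]
At most $m^{|\Tc|}$ sets $\Uc$ share the same $\Tc$. By the union bound and Markov's inequality,
\begin{equation}
\P(\Ec\mid B)\le\sum_{\emptyset\ne\Tc\subseteq[k]}(2nm)^{|\Tc|}\left(\frac{r([k])}{r([k]\setminus\Tc)}\right)^{N}.
\label{union}
\end{equation}

\emph{2) True columns.} We have $r([k])\le\|\Zv\|\le s_{\max}$. Subtracting from $\Yv$ any combination of the columns indexed by $[k]\setminus\Tc$ leaves a vector $B\xv$ with $x_j=w_j$ for $j\in\Tc$ and $x_{k+1}=1$. Since $\|\xv\|^2\ge v_\Tc$, it follows that $r([k]\setminus\Tc)\ge s_{\min}\sqrt{v_\Tc}$. Thus (\ref{union}) yields
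\begin{equation}
\P(\Ec\mid B)\le\sum_{\emptyset\ne\Tc\subseteq[k]}(2nm)^{|\Tc|}\left(\frac{\kappa}{\sqrt{v_\Tc}}\right)^{N}.
\label{key}
\end{equation}

\emph{3) The limit.} The diagonal entries of $B^\intercal B/n$ equal $1$ or $\|\Zv\|^2/n$. The other entries have second moment $1/n$, because $\E[\Av_j\Av_j^\intercal]=I_n$. Hence $B^\intercal B/n\to I_{k+1}$ and $\kappa\to1$ in probability. By (\ref{defc}), each term of (\ref{key}) is therefore at most
\[
\exp\left\{n|\Tc|\left(\frac{\log m}{n}-c(\wv)+o(1)\right)\right\},
\]
where $o(1)$ tends to zero in probability. By the hypothesis, each of these $2^k-1$ terms tends to zero in probability. Since $\P(\Ec\mid B)\le1$, bounded convergence gives $\P(\Ec)\to0$. \hfill$\blacksquare$

\medskip
\emph{Proof of Lemma \ref{lem}.} Project $\yv$ and $\Av$ onto $L^\perp$, whose dimension $p$ satisfies $N+2\le p\le n$. If $\theta$ is the angle between the two projections, then
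\[
\dist(\yv,L+\R\Av)=\dist(\yv,L)\sin\theta.
\]
The projection of $\Av$ has uniform direction in $L^\perp$. In polar coordinates, $\theta$ therefore has density proportional to $\sin^{p-2}t$ on $[0,\pi]$. Consequently
\[
\E\big[(\sin\theta)^{-N}\big]
=\frac{\int_0^\pi\sin^{p-2-N}t\,dt}{\int_0^\pi\sin^{p-2}t\,dt}
\le\frac{\pi}{\int_0^\pi\sin^{p-2}t\,|\cos t|\,dt}
=\frac{\pi(p-1)}{2}\le2n,
\]
as claimed. \hfill$\blacksquare$

\section{Proof of Theorem 2}
\label{app:2}
Suppose, to the contrary, that $\log m>\rho n_m$ for some $\rho>c(\wv)$ and infinitely many $m$, and consider only these $m$. Appending zero rows to $A$, whose outputs $d$ ignores, preserves (\ref{power}) and the error probability. We may thus take $n=\lfloor(\log m)/\rho\rfloor$, so that $n\to\infty$ and $m\ge e^{\rho n}$. Let $\Tc$ attain the minimum in (\ref{defc}), and fix $\lambda>1$ with $\lambda^2\sqrt{v_\Tc}<e^{\rho|\Tc|}$.

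Now draw $S_1,\dots,S_k$ in (\ref{model}) \emph{independently} and uniformly from $[m]$. Let $\Cc$ be the event that they are distinct and $d(\Yv)=\{S_1,\dots,S_k\}$. They are distinct with probability at least $1-k^2/m$, and conditionally on this they have their original law. Hence $\P(\Cc)\to1$. Put $\Mv\triangleq\E[\Yv\mid S_j,\ j\notin\Tc]$. We estimate in two ways the probability of
\[
\Gc\triangleq\Cc\cap\big\{\|\Zv\|\ge\sqrt n/\lambda\big\}\cap\big\{\|\Yv-\Mv\|\le\lambda\sqrt{nv_\Tc}\big\}.
\]

\emph{1) Lower bound.} The vector
\[
\Yv-\Mv=\Zv+\sum_{j\in\Tc}w_j\big(\av_{S_j}-\E[\av_{S_j}]\big)
\]
is a sum of independent centered terms, and $\E\|\av_{S_j}\|^2\le n$ by (\ref{power}). So $\E\|\Yv-\Mv\|^2\le nv_\Tc$. Markov's inequality for $\|\Yv-\Mv\|^2$ and the law of large numbers for $\|\Zv\|^2$ give
\begin{equation}
\P(\Gc)\ge1-\lambda^{-2}-o(1).
\label{lower}
\end{equation}

\emph{2) Upper bound.} Let $V(t)=t^nV(1)$ be the volume of a ball of radius $t$ in $\R^n$. The density of $\Zv$ decreases with $\|\zv\|$ and integrates to one, so its value at $\zv$ is at most $1/V(\|\zv\|)$.

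Condition on $(S_j)_{j\notin\Tc}$, which fixes $\Mv$. On $\Gc$, the joint density of $(S_j)_{j\in\Tc}$ and $\Yv$, with respect to counting and Lebesgue measure, is at most $m^{-|\Tc|}/V(\sqrt n/\lambda)$. Also on $\Gc$, the vector $\Yv$ lies in a fixed ball of radius $\lambda\sqrt{nv_\Tc}$. Each value of $\Yv$ allows at most $k!$ values of the positions, since they must list the set $d(\Yv)$. Multiplying these bounds and removing the conditioning, we obtain
\[
\P(\Gc)\le\frac{k!}{m^{|\Tc|}}\cdot\frac{V(\lambda\sqrt{nv_\Tc})}{V(\sqrt n/\lambda)}
\le k!\left(\frac{\lambda^2\sqrt{v_\Tc}}{e^{\rho|\Tc|}}\right)^{n}\longrightarrow0.
\]
This contradicts (\ref{lower}). \hfill$\blacksquare$

\section{Proof of Theorem 3}
\label{app:3}
Put $C_j\triangleq\frac12\log(1+jw_{\min}^2)$. By (\ref{grow}), there is $\epsilon>0$ such that, for all large $m$,
\begin{equation}
3k\log k+j\log m\le(1-\epsilon)nC_j\qquad\text{for all }j\in[k].
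\label{grow2}
\end{equation}
The case $j=1$ shows that $n\to\infty$ and $k=o(n)$.

We apply (\ref{key}), where $B$ now has i.i.d.\ $\mathcal N(0,1)$ entries. With probability at least $1-2e^{-t^2/2}$, all singular values of such an $n\times(k+1)$ matrix lie within $\sqrt{k+1}+t$ of $\sqrt n$ \cite[Theorem II.13]{DS}. Taking $t=n^{1/4}$ shows that $\kappa\to1$ in probability.

Next, $k\log(2n)\le3k\log k+o(n)$, as one sees by separating the cases $k^3\ge2n$ and $k^3<2n$. By (\ref{grow2}), the logarithm of a term of (\ref{key}) with $|\Tc|=j$ is thus at most
\[
(1-\epsilon)nC_j-NC_j+n\log\kappa+o(n)\le-\tfrac12\epsilon nC_1+n\log\kappa+o(n)
\]
for large $m$, uniformly in $\Tc$. There are fewer than $2^k=e^{o(n)}$ terms. Hence $\P(\Ec\mid B)\to0$ in probability, and $\P(\Ec)\to0$. \hfill$\blacksquare$

\end{document}
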